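# Gaussian and Bootstrap Approximation of Maximizers and Differences of Maxima at the Parametric Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the difference of two maxima of a normalized sum of $n$ independent bounded random vectors in $\mathbb R^p$ can be coupled with its Gaussian counterpart with error $n^{-1/2}\log p$, up to powers of $\log n$. Nothing is assumed about the means or the covariance matrix. We deduce that the maximizer of the sum can be realized as a near-maximizer of the Gaussian vector. This yields a Berry–Esseen theorem in total variation for the maximizer. With unit variances and correlations at most $\bar\rho$, the error is $(1-\bar\rho)^{-1}n^{-1/2}\log^{3/2}p$, again up to powers of $\log n$. The previous rate was $n^{-1/4}$ and required covariance conditions. We give lower bounds that match up to powers of $\log n$. We also show that the multiplier bootstrap recovers the entire law of the maximizer at a nearly parametric rate.

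*MSC:* Primary 60F05, 60E15; secondary 62E17.

*Keywords:* maximizer, difference of maxima, Gaussian coupling, anti-concentration, central limit theorem, bootstrap.

## 1. Introduction

Many statistical procedures report the location of a maximum. Examples are M-estimators, a model chosen by an empirical criterion, and the solution of a combinatorial problem with estimated costs. For the *value* of a maximum, the high-dimensional Gaussian approximation theory begun in [6] is now nearly complete [9]. This paper develops the corresponding theory for its *location*.

Let $n\ge3$ and $p\ge2$. Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in $\mathbb R^p$, let $\mu\in\mathbb R^p$, and set
$$
\|\xi_i\|_\infty\le b,\quad S=\sum_{i=1}^n\xi_i,\quad \Sigma=\operatorname{Cov}(S),\quad Z\sim N(0,\Sigma),\quad Y=\mu+S,\quad X=\mu+Z. \tag{1.1}
$$
A normalized sum of observations bounded by $B$ corresponds to $b=B/\sqrt n$. Let $\hat J$ and $J$ be maximizers of $Y$ and $X$, with ties broken by any rule. For a nontrivial partition $\{\mathcal A,\mathcal B\}$ of $[p]$, the sign of
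$$
D(x)=\max_{k\in\mathcal B}x_k-\max_{j\in\mathcal A}x_j
$$
tells which part contains the maximizer.

Belloni, Fang and Shen [3] bounded the Lévy concentration function $\mathcal L(D(X),\varepsilon)=\sup_t\mathbb P(|D(X)-t|\le\varepsilon)$. For unit variances and fixed $B$, they deduced
$$
\sup_s\big|\mathbb P(D(Y)\le s)-\mathbb P(D(X)\le s)\big|\lesssim
\frac{\min\{\mathbb E\max_{\mathcal A}|Z_j|,\ \mathbb E\max_{\mathcal B}|Z_k|\}}{1-\bar\rho}\Big(\frac{\log^3(pn)}n\Big)^{1/4}, \tag{1.2}
$$
where $\bar\rho$ is the largest correlation across the partition. For unequal variances they need one of two structural conditions on $\Sigma$, and they leave the relaxation of these conditions to future work.

This raises three questions. Is the true rate $n^{-1/2}$? What holds with no condition on $\Sigma$, for instance on a fine grid of a parameter space, where $1-\bar\rho$ is negligible? Does the bootstrap estimate the whole law of $\hat J$ at such a rate? We answer all three.

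### 1.1. Major contributions

Our main result (Theorem 2.1) is that, for every $\mu$, $\Sigma$ and partition, there is a coupling with
$$
\mathbb P\big(|D(Y)-D(X)|>\varepsilon_n\big)\le \frac1n,\qquad \varepsilon_n=Cb\log p\,\log^3n. \tag{1.3}
$$
For one-dimensional sums, an error of order $b$ is the accuracy of the classical quantile coupling. Thus the nonconvex statistic $D$ behaves like a linear statistic, at the cost of logarithms.

Since (1.3) holds for every partition, a matching argument turns it into a coupling of maximizers (Theorem 3.1). Put
$$
d(j,k)=\{\operatorname{Var}(Z_j-Z_k)\}^{1/2},\qquad \mathsf w=\mathbb E\max_jZ_j .
$$
Then $\hat J$ can be realized as an $\varepsilon_n$-maximizer of $X$ with probability at least $1-1/n$, and
$$
\mathbb P\big(d(\hat J,J)\ge\delta\big)\le C\,\frac{b\,\mathsf w\log p\,\log^3n}{\delta^2}\qquad\text{for all }\delta>0. \tag{1.4}
$$
When distinct indices are $\delta$-separated, this is a total variation bound. The factor $b\log p/\delta^2$ cannot be improved (Proposition 3.4). Theorem 3.2 gives a bootstrap version that holds for all partitions simultaneously.

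The proof of (1.3) uses no anti-concentration bound. Along the Ornstein–Uhlenbeck interpolation, we bound the change of a smoothed tail probability of $D$ by the smoothed density of $D$ *at the same threshold*. The error can then be absorbed by moving the threshold. This rests on two lemmas. Lemma 4.1 is a one-step inequality for log-concave functions, whose leading term sums to an exact time derivative. Lemma 4.2 bounds the rate at which the Gaussian measure of a union of polyhedra grows under dilation, relative to the measure itself.

### 1.2. Literature review

For rectangles and unrestricted correlations, the rate $n^{-1/8}$ of [6] was improved to $n^{-1/4}$ in [8] and to $n^{-1/3}$ in [14], up to logarithms. Rates near $n^{-1/2}$ were first obtained under nondegeneracy conditions; see [2, 10, 13]. Lopes and Masini [17] and Chernozhukov, Chetverikov, Kato and Koike [9] recently removed these conditions. For unit variances, the bound in [9] is at most of order $b\,\mathbb E\|Z\|_\infty\log p\,\sqrt{\log n}$.

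These results concern a single polyhedron. The event $\{\hat J\in\mathcal B\}$ is a union of $|\mathcal B|$ polyhedra, so summing the bounds costs a factor $|\mathcal B|$. Conversely, rectangles are the special case in which $\mathcal A$ is one deterministic coordinate. In that case (1.4) gives the bound of [9] with a larger power of $\log n$.

Imaizumi and Otsu [16] studied maximizers under a nondegeneracy condition on conditional variances. The paper [3] replaced it by pairwise conditions, extending the anti-concentration theory of [7]. To our knowledge, (1.2) is the best previous general bound for maximizers.

Several ingredients below have precedents. Soft-maximum smoothing with Slepian–Stein interpolation is as in [6]. The log-concavity of facet measures, and their control by two Fisher-information-type terms, are central in [17], which builds on [14]. De, Nadimpalli and Servedio [11], following Nazarov [18], bound the dilation derivative of a polytope with $N$ facets by $C\log N$. Lemma 4.2 is a relative form of that bound. The perturbation argument for Proposition 2.3 is in the spirit of work on multiple peaks [5, 12].

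**Paper organization.** Section 2 states the coupling and anti-concentration inequalities. Section 3 applies them to maximizers. Section 4 contains the proofs, and Section 5 concludes. The two technical lemmas are proved in Appendix A.

**Notations.** The letters $C,c$ denote positive absolute constants that may change between occurrences. We write $[p]=\{1,\dots,p\}$, $|\cdot|$ for the Euclidean norm, and $\mathbb I$ for an indicator. The vector $G$ is standard Gaussian in $\mathbb R^p$. Diameters of subsets of $[p]$, and distances between them, refer to the pseudometric $d$. The set of $\varepsilon$-maximizers of $x$ is
$$
\mathcal N_\varepsilon(x)=\{j:x_j\ge\max_lx_l-\varepsilon\}.
$$

## 2. Coupling and anti-concentration inequalities

### 2.1. Coupling under arbitrary covariance

The following theorem is proved in Section 4.1.

**Theorem 2.1.** *Assume (1.1). For every nontrivial partition of $[p]$ and every $\eta\in(0,1/n]$, there is a coupling of $D(Y)$ and $D(X)$ such that*
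$$
\mathbb P\Big(|D(Y)-D(X)|>Cb\log p\,\log n\,\log^2(1/\eta)\Big)\le\eta .
$$

From now on, $\varepsilon_n$ is the error for $\eta=1/n$, as in (1.3). The next statement is immediate.

**Corollary 2.2.** *Under (1.1),*
$$
\sup_s\big|\mathbb P(D(Y)\le s)-\mathbb P(D(X)\le s)\big|\le\mathcal L(D(X),\varepsilon_n)+1/n .
$$

Inserting the anti-concentration bounds of [3] replaces the last factor of (1.2) by $n^{-1/2}\log p\,\log^3n$.

**Remark 1.** Suppose that boundedness is replaced by $\mathbb E\exp(|\xi_{ij}|/b_0)\le2$. Then (1.3), Corollary 2.2 and Theorem 3.1 below hold with $b=Cb_0\log(pn)$. To see this, truncate each coordinate at $b/2$ and recenter. Each remainder has variance at most $b_0^2(pn)^{-4}$. Decompose $Z$ into the jointly Gaussian counterparts of the truncated sum and the remainder sum. By Chebyshev's inequality, both remainder vectors have maximum norm at most $b_0$, outside probability $2(pn)^{-3}$. Now apply Theorem 2.1 to the truncated sum with $\eta=n^{-2}$.

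**Remark 2.** The coordinates may be arbitrary affine functions of an underlying sum. So Theorem 2.1 covers any statistic written as a difference of two convex piecewise affine functions. For example, the $k$th largest coordinate is the largest sum of $k$ coordinates minus the largest sum of $k-1$ coordinates. It can therefore be coupled with error $Ck^2\varepsilon_n$.

### 2.2. Anti-concentration of near-maximizers

To pass from values to locations, we need to know that near-maximizers of a Gaussian vector are close to one another.

**Proposition 2.3.** *For every $\mu$ and $\Sigma$, and all $\varepsilon,\delta>0$,*
$$
\mathbb P\big(\operatorname{diam}\mathcal N_\varepsilon(X)\ge\delta\big)\le 13\,\varepsilon\,\mathsf w/\delta^2 .
$$

*Proof.* Let $Z'$ be an independent copy of $Z$, and let $t=2\sqrt{2\pi}\,\varepsilon/\delta$. Put
$$
\Delta=\mathbb E\big[\max_j(X_j+tZ_j')\mid X\big]-\max_jX_j .
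$$
Jensen's inequality gives $\Delta\ge0$. If $j,k\in\mathcal N_\varepsilon(X)$ and $d(j,k)\ge\delta$, then
$$
\Delta\ge-\varepsilon+t\,\mathbb E\max(Z_j',Z_k')=-\varepsilon+t\,d(j,k)/\sqrt{2\pi}\ge\varepsilon .
$$
On the other hand, $X+tZ'$ has the law of $\mu+\sqrt{1+t^2}\,Z$. Hence $\mathbb E\Delta\le(\sqrt{1+t^2}-1)\mathsf w\le4\pi\varepsilon^2\mathsf w/\delta^2$. Markov's inequality completes the proof. ∎

Shifting the means on $\mathcal B$ gives $\mathcal L(D(X),\varepsilon)\le13\,\varepsilon\,\mathsf w/d(\mathcal A,\mathcal B)^2$. Thus Corollary 2.2 can be used without the structural conditions of [3].

## 3. Application: Berry–Esseen and bootstrap theorems for maximizers

The proofs for this section are in Sections 4.2–4.4.

**Theorem 3.1.** *Under (1.1), there is a coupling of $(Y,\hat J)$ and $(X,J)$ such that*
$$
\mathbb P\big(X_{\hat J}<\max_jX_j-\varepsilon_n\big)\le1/n .
$$
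*Under this coupling, (1.4) holds for all $\delta>0$.*

Next consider the multiplier bootstrap
$$
X^*=\mu+\sum_{i=1}^ne_i(\xi_i-\bar\xi),\qquad\bar\xi=S/n,
$$
where the $e_i$ are standard Gaussian variables, independent of each other and of the data. As in [3], the shift $\mu$ is treated as given. Let $J^*$ be a maximizer of $X^*$, and let $\mathbb P^*$ denote probability conditional on the data.

**Theorem 3.2.** *Assume (1.1) and put $\varepsilon_n^*=Cb\log^{3/2}p\,\log^4n$. With probability at least $1-Cn^{-4}$ over the data, the following statements hold.*

*(i) The conditional law of $X^*$ can be coupled with the law of $X$ so that*
$$
\mathbb P^*\big(\mathcal N_{\varepsilon_n^*}(X^*)\cap\mathcal N_{\varepsilon_n^*}(X)=\varnothing\big)\le Cn^{-4}.
$$

*(ii) If $\max_j\Sigma_{jj}\le1$, the conditional law of $J^*$ can be coupled with the unconditional law of $\hat J$ so that, for all $\delta>0$,*
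$$
\mathbb P^*\big(d(J^*,\hat J)\ge\delta\big)\le Cb\log^2p\,\log^4n\,/\delta^2 .
$$

Taking $\delta=d(\mathcal A,\mathcal B)$ in these theorems bounds the error for $\mathbb P(\hat J\in\mathcal B)$, for all partitions at once. Taking $\delta=\min_{j\ne k}d(j,k)$ gives total variation bounds, which we record for unit variances.

**Corollary 3.3.** *Assume (1.1) with $b=B/\sqrt n$, $\Sigma_{jj}=1$ for all $j$, and $\bar\rho=\max_{j\ne k}\Sigma_{jk}<1$. The matrix $\Sigma$ may be singular. Then*
$$
\max_{\mathcal B\subseteq[p]}\big|\mathbb P(\hat J\in\mathcal B)-\mathbb P(J\in\mathcal B)\big|\le\frac{CB\,\mathsf w\log p\,\log^3n}{(1-\bar\rho)\sqrt n},
$$
*where $\mathsf w\le\sqrt{2\log p}$. With probability at least $1-Cn^{-4}$,*
$$
\max_{\mathcal B\subseteq[p]}\big|\mathbb P(\hat J\in\mathcal B)-\mathbb P^*(J^*\in\mathcal B)\big|\le\frac{CB\log^2p\,\log^4n}{(1-\bar\rho)\sqrt n}.
$$

The next result shows that (1.4) has the right form.

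**Proposition 3.4 (Lower bounds).** *Let $n\ge4$ and $b=4/\sqrt n$.*

*(i) Let $k\in[2,\sqrt n]$ be an integer and let $\delta\in[2^{-k},1]$. There are a model (1.1) and a partition with $\mathsf w\le5$, $2^k\le p\le9\cdot4^k$ and $d(\mathcal A,\mathcal B)\ge\delta/2$, for which*
$$
\big|\mathbb P(\hat J\in\mathcal B)-\mathbb P(J\in\mathcal B)\big|\ge c\min\{1,\ b\log p/\delta^2\}.
$$

*(ii) There is a model (1.1) with $\mathsf w\le5$, $p\le9n^{1/4}$ and all pairwise distances at least $n^{-1/4}/2$, in which the laws of $\hat J$ and $J$ are at total variation distance at least $c$.*

**Remark 3.** Take $\log n\le k\le\sqrt n$ and $\delta^2=k/\sqrt n$ in (i). Corollary 2.2 and Proposition 2.3 then show that the error in (1.3) cannot be of smaller order than $b\log p$. The factor $\mathsf w$ in (1.4) is necessary already for rectangles [9].

For bounded observations and polynomial dimension, part (ii) and (1.4) locate the separation needed for convergence in total variation at $n^{-1/4}$, up to logarithms. By contrast, each difference $Y_j-Y_k$ is asymptotically normal as soon as $d(j,k)\gg n^{-1/2}$.

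## 4. Proofs of the main results

We use the following elementary fact three times. Suppose that a measure $\nu$ of total mass $z>0$ on a Euclidean space satisfies $\int e^{\theta\cdot y}\,d\nu(y)\le e^{v|\theta|^2/2}$ for all $\theta$. Then its barycenter $y_\nu$ satisfies
$$
|y_\nu|^2\le2v\log(1/z). \tag{4.1}
$$
Indeed, Jensen's inequality gives $ze^{\theta\cdot y_\nu}\le e^{v|\theta|^2/2}$, and we take $\theta=y_\nu/v$.

### 4.1. Proof of Theorem 2.1

We need two lemmas, which are proved in Appendix A.

**Lemma 4.1.** *Let $\xi,\xi'$ be independent, identically distributed, bounded and centered random vectors. Let $q>0$ be log-concave and continuously differentiable. Suppose that, almost surely, $|\xi\cdot\nabla\log q(x)|\le1/50$ for all $x$. Then, for all $y\in\mathbb R^p$ and $u\in[0,1]$,*
$$
\begin{aligned}
&\mathbb E\big|\xi'\cdot\{\nabla q(y+\xi)-\nabla q(y)\}\big|+\mathbb E\big|\xi\cdot\{\nabla q(y+u\xi)-\nabla q(y)\}\big|\\
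&\qquad\le-8\,\mathbb E\big[\xi\cdot\nabla q(y+\xi)\big]+40\,\mathbb E\frac{\{\xi'\cdot\nabla q(y+\xi)\}^2}{q(y+\xi)} .
\end{aligned}
$$

**Lemma 4.2.** *Let $N\ge2$. Let $U\subseteq\mathbb R^p$ be a union of at most $N$ disjoint open polyhedra, each an intersection of at most $N$ half-spaces. For every integer $K\ge1$,*
$$
\mathbb E\big[(p-|G|^2)\,\mathbb I_U(G)\big]\le CK^2\log N\,\big\{\mathbb P(G\in U)+e^{-K}\big\}.
$$

**Step 1: Reductions.** Let $\varepsilon=Cb\log p\log n\log^2(1/\eta)$. It suffices to prove, for every partition and every $s$, that
$$
\mathbb P(D(Y)>s)\le\mathbb P(D(X)>s-\varepsilon)+\eta. \tag{4.2}
$$
Indeed, under the quantile coupling the two events in (4.2) are nested. Hence $\mathbb P(D(Y)>s,\ D(X)\le s-\varepsilon)\le\eta$. The variable $D(Y)$ lies in a fixed interval of length $4nb\le n\varepsilon$. A union bound over at most $2n$ points $s\in\varepsilon\mathbb Z$ gives $\mathbb P(D(Y)-D(X)>2\varepsilon)\le2n\eta$. Exchanging $\mathcal A$ and $\mathcal B$ gives the other tail. Replacing $\eta$ by $\eta/(4n)\ge\eta^4$ then proves the theorem.

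Since $\Sigma_{jj}\le nb^2$, we have
$$
\|S\|_\infty\le nb,\qquad\mathbb P\Big(\|Z\|_\infty>b\sqrt{2n(\log(2p)+t)}\Big)\le e^{-t}. \tag{4.3}
$$
The function $D$ is 2-Lipschitz for $\|\cdot\|_\infty$, so (4.3) implies (4.2) when $\log p>n$. We therefore assume $\log p\le n$. Put $K=\lceil C_0\log(1/\eta)\rceil$, where the absolute constant $C_0$ is chosen in Step 5.

**Step 2: Smoothing.** For $\beta>0$, define
$$
\pi_j(x)=\frac{\exp\{\beta(\mu_j+x_j-s\,\mathbb I_{\mathcal B}(j))\}}{\sum_l\exp\{\beta(\mu_l+x_l-s\,\mathbb I_{\mathcal B}(l))\}},\qquad q_{jk}=\pi_j\pi_k,
$$
and
$$
F_s=\sum_{k\in\mathcal B}\pi_k,\qquad Q_s=F_s(1-F_s)=\sum_{j\in\mathcal A,\,k\in\mathcal B}q_{jk}.
$$
Each $q_{jk}$ is log-concave, because the log-sum-exp function is convex. Direct differentiation gives
$$
\partial_sF_s=-\beta Q_s,\qquad|\partial_sQ_s|\le\beta Q_s, \tag{4.4}
$$
and, for $v\in\mathbb R^p$,
$$
v\cdot\nabla\pi_k=\beta\sum_{j\in[p]}(v_k-v_j)q_{jk},\qquad v\cdot\nabla q_{jk}=\beta\sum_{l\in[p]}(v_j+v_k-2v_l)\,\pi_j\pi_k\pi_l. \tag{4.5}
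$$
The quantity $\beta^{-1}\log\{F_s/(1-F_s)\}$ is within $\beta^{-1}\log p$ of $D(\mu+x)-s$. So, with $h=(\log p+K)/\beta$,
$$
\mathbb I\{D(\mu+x)>s+h\}-e^{-K}\le F_s(x)\le\mathbb I\{D(\mu+x)>s-h\}+e^{-K}. \tag{4.6}
$$
For the rest of this proof, $\beta=1/(200b)$, and $\sum_{j,k}$ runs over $\mathcal A\times\mathcal B$.

**Step 3: Interpolation.** For $\tau>0$, let $a=e^{-\tau}$ and $\theta=\sqrt{1-a^2}$, and put
$$
\bar f(x)=\mathbb Ef(ax+\theta\Sigma^{1/2}G).
$$
For smooth $f$ with bounded derivatives, $\partial_\tau\bar f=\operatorname{tr}(\Sigma\nabla^2\bar f)-x\cdot\nabla\bar f$. Define
$$
\phi(\tau,s)=\mathbb E\bar F_s(S),\qquad\psi(\tau,s)=\mathbb E\bar Q_s(S).
$$

Let $S_i=S-\xi_i$, and let $\xi_i'$ be an independent copy of $\xi_i$. Taylor's formula and $\mathbb E\xi_i=0$ give
$$
\partial_\tau\phi=\sum_i\int_0^1\mathbb E\Big[\xi_i'^{\top}\{\nabla^2\bar F_s(S)-\nabla^2\bar F_s(S_i)\}\xi_i'-\xi_i^\top\{\nabla^2\bar F_s(S_i+u\xi_i)-\nabla^2\bar F_s(S_i)\}\xi_i\Big]du .
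$$
Here the two terms containing $\nabla^2\bar F_s(S_i)$ cancel in expectation. By (4.5),
$$
v^\top\nabla^2\bar F_s\,v=a\beta\sum_{j,k}(v_k-v_j)\,v\cdot\nabla\bar q_{jk}.
$$
Marginals of log-concave functions are log-concave [19], so each $\bar q_{jk}$ is log-concave. Also, (4.5) gives $|v\cdot\nabla\log\bar q_{jk}|\le4\beta b=1/50$ whenever $\|v\|_\infty\le b$.

We apply Lemma 4.1 conditionally on $S_i$ and sum over $i,j,k$. Since $2\beta b=1/100$, we obtain
$$
|\partial_\tau\phi|\le\frac a{100}\Big\{-8\,\mathbb E[S\cdot\nabla\bar Q_s(S)]+40\,\mathbb E\sum_{j,k}\frac{|\Sigma^{1/2}\nabla\bar q_{jk}(S)|^2}{\bar q_{jk}(S)}\Big\}. \tag{4.7}
$$
The first expectation contains an exact time derivative:
$$
-\mathbb E[S\cdot\nabla\bar Q_s(S)]=\partial_\tau\psi-\mathbb E\operatorname{tr}\{\Sigma\nabla^2\bar Q_s(S)\}. \tag{4.8}
$$

**Step 4: Two pointwise bounds.** Gaussian integration by parts gives
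$$
\Sigma^{1/2}\nabla\bar q_{jk}(x)=\frac a\theta\,\mathbb E\big[G\,q_{jk}(ax+\theta\Sigma^{1/2}G)\big].
$$
Since $0\le q_{jk}\le1$, inequality (4.1) applies with $v=1$. We also use $z\log(1/z)\le\lambda z+e^{-\lambda}$ with $\lambda=K+2\log p$. This yields
$$
\sum_{j,k}\frac{|\Sigma^{1/2}\nabla\bar q_{jk}|^2}{\bar q_{jk}}\le\frac{2a^2}{\theta^2}\sum_{j,k}\bar q_{jk}\log\frac1{\bar q_{jk}}\le\frac{2a^2}{\theta^2}\big\{(K+2\log p)\bar Q_s+e^{-K}\big\}. \tag{4.9}
$$

Next, $\pi_j(x)$ is the probability that $j$ is the strict maximizer after independent standard Gumbel variables are added to the exponents defining it. Take two independent Gumbel vectors. It follows that $y\mapsto Q_s(ax+\theta\Sigma^{1/2}y)$ is an average of indicators $\mathbb I_U(y)$. Each $U$ is a union of at most $p^2$ disjoint open polyhedra, indexed by the pair of maximizers $(j,k)\in\mathcal A\times\mathcal B$. Each polyhedron is defined by at most $2p$ inequalities. Lemma 4.2 with $N=p^2$ therefore gives
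$$
-\operatorname{tr}\{\Sigma\nabla^2\bar Q_s(x)\}=\frac{a^2}{\theta^2}\,\mathbb E\big[(p-|G|^2)\,Q_s(ax+\theta\Sigma^{1/2}G)\big]\le\frac{Ca^2}{\theta^2}K^2\log p\,\{\bar Q_s(x)+e^{-K}\}. \tag{4.10}
$$
Combining (4.7)–(4.10), with $\Gamma=CK^2\log p$, we get
$$
|\partial_\tau\phi|\le e^{-\tau}\Big\{0.08\,\partial_\tau\psi+\frac\Gamma{e^{2\tau}-1}\,(\psi+e^{-K})\Big\}. \tag{4.11}
$$

**Step 5: Moving the threshold.** Put
$$
\Psi=\phi+0.08\,e^{-\tau}\psi,\qquad\omega(\tau)=e^{-\tau}\Big(1+\frac\Gamma{e^{2\tau}-1}\Big),\qquad\Omega=\int_{1/n}^\infty\omega\le C\Gamma\log n .
$$
By (4.11) and (4.4),
$$
\partial_\tau\Psi\ge-\omega\,(\psi+e^{-K}),\qquad\partial_s\Psi\le-\beta\psi/2 .
$$
Along the curve $s(\tau)=s-(2/\beta)\int_{1/n}^\tau\omega$, we thus have $\frac d{d\tau}\Psi(\tau,s(\tau))\ge-\omega e^{-K}$. Integrating from $1/n$ to infinity gives, for every $s$,
$$
\phi(1/n,s)\le\Psi(1/n,s)\le\mathbb EF_{s-2\Omega/\beta}(Z)+\Omega e^{-K}. \tag{4.12}
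$$

Take $Z$ independent of $S$. At $\tau=1/n$, (4.3) shows that, outside probability $e^{-K}$,
$$
\|aS+\theta Z-S\|_\infty\le b+2b\sqrt{\log(2p)+K}\le h/2 .
$$
By (4.6) and (4.12),
$$
\mathbb P(D(Y)>s)\le\phi(1/n,s-2h)+2e^{-K}\le\mathbb P\big(D(X)>s-3h-2\Omega/\beta\big)+(3+\Omega)e^{-K}.
$$
Since $\log p\le n\le1/\eta$, the last term is at most $\eta$ if $C_0$ is large enough. Finally, $3h+2\Omega/\beta\le CbK^2\log p\log n$. This proves (4.2). ∎

### 4.2. Proof of Theorem 3.1

We use a finite form of Artstein's selection theorem [1].

**Lemma 4.3.** *Let $I$ be a random element of $[p]$, and let $\mathcal N$ be a random subset of $[p]$. Suppose that $\mathbb P(I\in\mathcal B)\le\mathbb P(\mathcal N\cap\mathcal B\ne\varnothing)+\eta$ for all $\mathcal B\subseteq[p]$. Then there is a coupling with $\mathbb P(I\notin\mathcal N)\le\eta$.*

*Proof.* Join a source to each index $j$ with capacity $\mathbb P(I=j)$. Join each set $T$ to a sink with capacity $\mathbb P(\mathcal N=T)$. Join $j$ to $T$ with infinite capacity when $j\in T$. The hypothesis says that every cut has capacity at least $1-\eta$. By the max-flow min-cut theorem, there is a flow of at least this value. Complete it to a coupling. ∎

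For a nontrivial partition, $\mathcal N_\varepsilon(x)$ meets $\mathcal B$ exactly when $D(x)\ge-\varepsilon$. Theorem 2.1 therefore gives
$$
\mathbb P(\hat J\in\mathcal B)\le\mathbb P(D(Y)\ge0)\le\mathbb P\big(\mathcal N_{\varepsilon_n}(X)\cap\mathcal B\ne\varnothing\big)+1/n .
$$
The cases $\mathcal B=\varnothing$ and $\mathcal B=[p]$ are trivial. Lemma 4.3 couples $\hat J$ with $\mathcal N_{\varepsilon_n}(X)$. Drawing the remaining variables from their conditional laws proves the first claim.

Since $J\in\mathcal N_{\varepsilon_n}(X)$, Proposition 2.3 gives
$$
\mathbb P(d(\hat J,J)\ge\delta)\le13\,\varepsilon_n\mathsf w/\delta^2+1/n .
$$
We may assume $\delta\le\operatorname{diam}[p]$. Then $\mathsf w\ge\delta/\sqrt{2\pi}$ and $\delta\le2b\sqrt n$. So $b\,\mathsf w/\delta^2\ge c/\sqrt n$, which absorbs the term $1/n$. ∎

### 4.3. Proof of Theorem 3.2

There are too many partitions for a union bound. Instead, we write the bootstrap error as a sum of antisymmetric terms indexed by pairs $(j,k)$, and we bound each term.

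Put $S^*=\sum_ie_i\xi_i$ and
$$
\Lambda=5\log(pn),\qquad r=\lceil5\log n\rceil,\qquad\beta=\big(240\,b\,\Lambda^{1/2}r^{3/2}\big)^{-1}.
$$
Define $F_s$ and $Q_s$ as in Section 4.1 with this $\beta$. Take $\pi_j$ and $q_{jk}$ at $s=0$, where they do not depend on the partition. For a function $g:\mathbb R^p\to[0,1]$, write
$$
\hat g=\mathbb E^*g(S^*),\qquad\hat g^{(i)}=\mathbb E^*g(S^*-e_i\xi_i).
$$

**Step 1: Deleting one observation.** Let $\varphi_1$ be the standard normal density, and put $m(z)=\operatorname{sgn}(z)\,\mathbb P(e_1>|z|)/\varphi_1(z)$. This function is odd and bounded by 2. By Fubini's theorem, $\mathbb Ef(e_1)-f(0)=\mathbb E[m(e_1)f'(e_1)]$ whenever $f'$ is bounded. Hence, for smooth Lipschitz $g$,
$$
\hat g-\hat g^{(i)}=\mathbb E^*\big[m(e_i)\,\xi_i\cdot\nabla g(S^*)\big].
$$
Hoeffding's lemma and (4.1) with $v=4$ give
$$
\Big(\sum_i\big\{\mathbb E^*[m(e_i)g(S^*)]\big\}^2\Big)^{1/2}\le\hat g\sqrt{8\log(1/\hat g)}\le3\sqrt\Lambda\,(\hat g+e^{-\Lambda}).
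$$

For all $j,k\in[p]$, define
$$
\tilde q_{jk}=\hat q_{jk}+pe^{-\Lambda},\qquad u_i^{jk}=\beta(\xi_{ik}-\xi_{ij})\,\mathbb E^*[m(e_i)q_{jk}(S^*)] .
$$
By (4.5) and the triangle inequality, we have $\hat\pi_k-\hat\pi_k^{(i)}=\sum_ju_i^{jk}$ and
$$
|u^{jk}|\le6\beta b\sqrt\Lambda\,\tilde q_{jk},\qquad\Big(\sum_i\{\hat q_{jk}-\hat q_{jk}^{(i)}\}^2\Big)^{1/2}\le12\beta b\sqrt\Lambda\,\tilde q_{jk}. \tag{4.13}
$$

**Step 2: Bounds for each pair.** Let $\mathbb E_i=\mathbb E[\,\cdot\mid\xi_1,\dots,\xi_i]$. For a random vector $u\in\mathbb R^n$, put $\mathcal Tu=\sum_i(\mathbb E_i-\mathbb E_{i-1})u_i$. We use two martingale inequalities.

- Burkholder's inequality [4]: for martingale differences $d_i$ and $r\ge2$, $\|\sum_id_i\|_{L^r}\le(r-1)\|(\sum_id_i^2)^{1/2}\|_{L^r}$.
- The dual Doob inequality [15]: for random variables $a_i\ge0$ and $t\ge1$, $\|\sum_i\mathbb E_ia_i\|_{L^t}\le t\|\sum_ia_i\|_{L^t}$. The same holds with $\mathbb E_{i-1}$.

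With $a_i=u_i^2$ and $t=r/2$, they give $\|\mathcal Tu\|_{L^r}\le2r^{3/2}\big\||u|\big\|_{L^r}$.

Since $\hat g^{(i)}$ does not depend on $\xi_i$, we have $\hat g-\mathbb E\hat g=\mathcal T\big((\hat g-\hat g^{(i)})_i\big)$. The second bound in (4.13) thus gives $\|\tilde q_{jk}-\mathbb E\tilde q_{jk}\|_{L^r}\le\|\tilde q_{jk}\|_{L^r}/10$. In particular, $\|\tilde q_{jk}\|_{L^r}\le2\,\mathbb E\tilde q_{jk}$. The variables $\Phi_{jk}=\mathcal Tu^{jk}$ then satisfy
$$
\Phi_{jk}=-\Phi_{kj},\qquad\hat\pi_k-\mathbb E\hat\pi_k=\sum_j\Phi_{jk},\qquad\|\Phi_{jk}\|_{L^r}\le\tfrac1{10}\mathbb E\tilde q_{jk}.
$$

Let $R=\sum_{j,k\in[p]}(|\Phi_{jk}|-\frac12\mathbb E\tilde q_{jk})_+$. The inequality $(x-t)_+\le x^r/t^{r-1}$ gives
$$
\mathbb ER\le5^{-r}\sum_{j,k}\mathbb E\tilde q_{jk}\le2n^{-8}.
$$
So $R\le n^{-4}$ with probability at least $1-2n^{-4}$. On this event, for every partition,
$$
\sum_{k\in\mathcal B}\hat\pi_k=\mathbb EF_0(S^*)+\sum_{j\in\mathcal A,\,k\in\mathcal B}\Phi_{jk}\le\mathbb E\big[F_0(S^*)+\tfrac12Q_0(S^*)\big]+2n^{-4}.
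$$
By (4.4), $F_0+\frac12Q_0\le F_{-1/\beta}$. Using (4.6) with $\Lambda$ in place of $K$, we obtain
$$
\sum_{k\in\mathcal B}\hat\pi_k\le\mathbb P\big(D(\mu+S^*)>-3\Lambda/\beta\big)+3n^{-4}. \tag{4.14}
$$

**Step 3: Proof of (i).** The probability in (4.14) is unconditional. Replace $e_i$ by $e_i\mathbb I\{e_i^2\le12\log n\}$. This changes $S^*$ with probability at most $2n^{-5}$. The new summands are independent, centered and bounded by $b\sqrt{12\log n}$. Their sum has Gaussian counterpart $\lambda Z$, where $0\le1-\lambda\le Cn^{-4}$.

Note that $\Lambda/\beta\le Cb\log^{3/2}p\log^3n$. Theorem 2.1 with $\eta=n^{-4}$, together with (4.3), therefore bounds the right side of (4.14) by
$$
\mathbb P\big(\mathcal N_{\varepsilon_n^*}(X)\cap\mathcal B\ne\varnothing\big)+Cn^{-4}.
$$
Draw an index $I$ with probabilities $\pi_j(S^*)$. Its law given the data is $(\hat\pi_j)_j$. By Lemma 4.3, it can be coupled with $X$ so that $I\in\mathcal N_{\varepsilon_n^*}(X)$ outside conditional probability $Cn^{-4}$.

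Moreover, $I\in\mathcal N_{\Lambda/\beta}(\mu+S^*)$ outside conditional probability $pe^{-\Lambda}$. By Hoeffding's inequality, $\|S\|_\infty\le Cb\sqrt{n\Lambda}$ with probability at least $1-n^{-4}$. On this event,
$$
\|X^*-\mu-S^*\|_\infty=\Big|\sum_ie_i\Big|\,\frac{\|S\|_\infty}n\le Cb\Lambda
$$
outside conditional probability $n^{-4}$. Hence $I\in\mathcal N_{\varepsilon_n^*}(X^*)$ outside conditional probability $Cn^{-4}$, and (i) follows.

**Step 4: Proof of (ii).** Let $d^*$ and $\mathsf w^*$ be the analogues of $d$ and $\mathsf w$ for the conditional law of $X^*$. The variables $(\xi_{ij}-\xi_{ik})^2$ are bounded by $4b^2$, and their variances sum to at most $4b^2d(j,k)^2$. Bernstein's inequality and the bound on $\|S\|_\infty$ give
$$
\max_{j,k}|d^*(j,k)-d(j,k)|\le Cb\sqrt\Lambda
$$
with probability at least $1-Cn^{-4}$.

The claim is trivial unless $\delta\le\min\{2,2b\sqrt n\}$ and $\delta^2$ exceeds a large multiple of $b\sqrt\Lambda$. In the remaining case, the last display is at most $\delta/4$, and so $\mathsf w^*\le C\sqrt{\log p}$.

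Glue the coupling in (i) to that of Theorem 3.1 along $X$. Outside conditional probability $C/n$,
$$
d(J^*,\hat J)\le\operatorname{diam}\mathcal N_{\varepsilon_n^*}(X^*)+\operatorname{diam}\mathcal N_{\varepsilon_n^*}(X).
$$
If the left side is at least $\delta$, then either the first set has $d^*$-diameter at least $\delta/4$ or the second has $d$-diameter at least $\delta/2$. Applying Proposition 2.3 to both Gaussian vectors gives the bound $C\varepsilon_n^*\sqrt{\log p}/\delta^2+C/n$. The last term is absorbed because $b/\delta^2\ge1/(4\sqrt n)$. ∎

### 4.4. Proof of Proposition 3.4

Let $\sigma_1,\dots,\sigma_n$ be independent random signs. Put $R=n^{-1/2}\sum_{i>k}\sigma_i$, whose variance lies in $[1/2,1]$. Let $m$ be the least even integer with $m\delta\ge2$, so that $m\delta\le4$. For $-m\le l\le m$, define
$$
L_l=l\delta R-\frac{(l\delta)^2}2=\frac{R^2-(R-l\delta)^2}2,\qquad D_0=\max_{l\text{ odd}}L_l-\max_{l\text{ even}}L_l .
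$$
Each odd $l$ has two even neighbors, and $L_l-(L_{l-1}+L_{l+1})/2=\delta^2/2$. So $D_0\le\delta^2/2$ always. If $|R|\le2$, which has probability at least $3/4$, then also $D_0\ge-\delta^2/2$.

(i) Let $\mathcal A$ index the variables $L_l$ with $l$ even. Let $\mathcal B$ index the variables
$$
L_l+n^{-1/2}\sum_{i\le k}v_i\zeta_i-s,\qquad l\text{ odd},\quad v\in\{-1,1\}^k .
$$
Here the $\zeta_i$ are independent of each other and of $R$. We compare two models. In the first, $\zeta_i=\sigma_i$. In the second, $\zeta_i$ equals $0,2,-2$ with probabilities $3/4,1/8,1/8$. Both have the same Gaussian counterpart, and both satisfy the stated bounds on $b$, $\mathsf w$, $p$ and $d(\mathcal A,\mathcal B)$.

In the first model, $D(Y)=D_0+\gamma-s$ with $\gamma=k/\sqrt n$. In the second, $D(Y)=D_0+H-s$ with $H=n^{-1/2}\sum_{i\le k}|\zeta_i|$. We have $\mathbb EH=\gamma/2$ and $\operatorname{Var}H=3k/(4n)$. Therefore
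$$
\mathbb E(\gamma-H)_+\ge\frac\gamma2,\qquad\mathbb E(H-\gamma)_+\le\frac{\operatorname{Var}H}{2\gamma}\le\frac{3\gamma}{16}.
$$
It follows that
$$
\int_{-\delta^2/2}^{\gamma+\delta^2/2}\big\{\mathbb P(D_0+\gamma>s)-\mathbb P(D_0+H>s)\big\}\,ds\ge\frac34\,\mathbb E(\gamma-H)_+-\mathbb E(H-\gamma)_+\ge\frac{3\gamma}{16}.
$$
Choose $s$, outside the finitely many atoms, at which the integrand is at least $3\gamma/\{16(\gamma+\delta^2)\}$. The two values of $\mathbb P(\hat J\in\mathcal B)$ differ by at least this amount. One of them differs from $\mathbb P(J\in\mathcal B)$ by at least half of it.

(ii) Take $k=1$ and $\delta=n^{-1/4}$, and let $Y_l=L_l+\mathbb I\{l\text{ odd}\}\,n^{-1/2}(\sigma_1-2)$. Since $D_0\le n^{-1/2}/2$, the maximizer $\hat J$ is never odd. In the Gaussian counterpart, $J$ is odd whenever the counterpart of $R$ lies in $[-2,2]$ and that of $\sigma_1$ exceeds $5/2$. This has probability at least $c$. ∎

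## 5. Conclusion

Differences of maxima admit a Gaussian coupling with error $b\log p$, up to powers of $\log n$, under every covariance structure. This gives nearly optimal Berry–Esseen bounds for maximizers, and a bootstrap approximation of their whole law. Two gaps remain. We do not claim that the factor $\log^3n$ is necessary. We also do not know whether the additional factor $\sqrt{\log p}$ in Theorem 3.2 can be removed.

## Appendix A. Proofs of technical lemmas

### A.1. Proof of Lemma 4.1

By translation and homogeneity, assume $y=0$ and $q(0)=1$. Write $q=e^{-V}$ and $\kappa=1/50$. The function $W(x)=V(x)-x\cdot\nabla V(0)$ is convex and nonnegative, and $W(0)=0$. Put
$$
\alpha=\xi\cdot\nabla V(0),\quad\alpha'=\xi'\cdot\nabla V(0),\quad t=\xi\cdot\nabla W(\xi),\quad t'=\xi'\cdot\nabla W(\xi),
$$
and let $A=\mathbb E\alpha^2$ and $T=\mathbb Et$. Then $|\alpha|,|\alpha'|\le\kappa$ and $|t'|\le2\kappa$. By convexity, $0\le\xi\cdot\nabla W(u\xi)\le t$ for $u\in[0,1]$.

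Convexity also gives
$$
t'\le W(\xi')+\{t-W(\xi)\}.
$$
Both terms on the right are nonnegative, and their sum has mean $T$. Since $\mathbb Et'=0$, we conclude that
$$
\mathbb E|t'|\le2T. \tag{A.1}
$$

For $u\in[0,1]$, we have $|V(u\xi)|\le\min\{\kappa,|\alpha|+t\}$. Hence $e^{-\kappa}\le q(u\xi)\le e^\kappa$ and $|q(u\xi)-1|\le e^\kappa(|\alpha|+t)$. Consequently,
$$
\max\big\{\mathbb E|(q(u\xi)-1)\alpha|,\ \mathbb E|(q(u\xi)-1)\alpha'|\big\}\le e^\kappa(A+\kappa T). \tag{A.2}
$$
Now $\nabla q(x)-\nabla q(0)=-q(x)\nabla W(x)-\{q(x)-1\}\nabla V(0)$. By (A.1) and (A.2), the left side of the lemma is at most
$$
e^\kappa\{2A+(3+2\kappa)T\}\le4(A+T). \tag{A.3}
$$

We turn to the right side. Since $\mathbb E\alpha=0$, inequality (A.2) gives
$$
I_1:=-\mathbb E[\xi\cdot\nabla q(\xi)]=\mathbb E[q(\xi)t]+\mathbb E[(q(\xi)-1)\alpha]\ge0.95\,T-1.03\,A .
$$
Let $I_2=\mathbb E[\{\xi'\cdot\nabla q(\xi)\}^2/q(\xi)]=\mathbb E[q(\xi)(\alpha'+t')^2]$. By (A.1),
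$$
A\le2\,\mathbb E(\alpha'+t')^2+2\,\mathbb Et'^2\le2e^\kappa I_2+8\kappa T .
$$
Thus $5I_2\ge2.4\,A-0.4\,T$, and so $I_1+5I_2\ge(A+T)/2$. Together with (A.3), this proves the lemma. ∎

### A.2. Proof of Lemma 4.2

We differentiate the Gaussian measure of $rU$ repeatedly in $r$. This produces a chain of differential inequalities, indexed by the codimension of the faces.

**Step 1: One face.** Let $\varphi$ be the standard Gaussian density on $\mathbb R^p$. For a nonempty closed polyhedron $F$ of dimension $\ell$, let $m_F$ be its point nearest to the origin. For $r>0$, put
$$
f_F(r)=\int_{rF}\varphi\,d\mathcal H^\ell=r^\ell\int_F\varphi(rx)\,d\mathcal H^\ell(x),
$$
where $\mathcal H^\ell$ is $\ell$-dimensional Hausdorff measure. Let $y_F\in rF$ be the barycenter of the measure $\varphi\,d\mathcal H^\ell$ on $rF$.

Every translate of $\varphi$ has integral at most 1 over any affine subspace. So $f_F\le1$, and (4.1) applies with $v=1$. Since $rm_F$ is the point of $rF$ nearest to the origin,
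$$
|rm_F|^2\le rm_F\cdot y_F\le|y_F|^2\le2\log(1/f_F). \tag{A.4}
$$

For a facet $F'$ of $F$, let $\rho(F,F')\ge0$ be the distance from $m_F$ to the affine hull of $F'$. Apply the divergence theorem, within the affine hull of $F$, to the vector field $(x-m_F)\varphi(rx)$. Since $m_F\in F$, the outward normal component of $x-m_F$ on $F'$ equals $\rho(F,F')$. We obtain
$$
rf_F'(r)=r^\ell\int_F(\ell-r^2|x|^2)\,\varphi(rx)\,d\mathcal H^\ell(x)=\sum_{F'}r\rho(F,F')\,f_{F'}(r)-(rm_F\cdot y_F)\,f_F(r). \tag{A.5}
$$

**Step 2: Chains of faces.** A $k$-chain is a sequence $F_0\supset\dots\supset F_k$ in which $F_0$ is the closure of one of the nonempty polyhedra forming $U$, and each $F_{i+1}$ is a facet of $F_i$. There are at most $N^{k+1}$ such chains. Give each chain the weight $\varpi=\prod_{i<k}r\rho(F_i,F_{i+1})$. With $r=e^u$, put
$$
h_k(u)=\sum_{k\text{-chains}}\varpi\,f_{F_k}(r).
$$
In particular, $h_0(u)=\mathbb P(G\in e^uU)$, and $h_0'(0)$ is the left side of the lemma.

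The nearest-point property gives
$$
\rho(F_i,F_{i+1})^2\le|m_{F_{i+1}}-m_{F_i}|^2\le|m_{F_{i+1}}|^2-|m_{F_i}|^2 .
$$
Using $z\le e^{z^2/4}$ and (A.4), we get $\varpi\le\exp(|rm_{F_k}|^2/4)\le f_{F_k}^{-1/2}$. Hence $h_k\le N^{k+1}$ on all of $\mathbb R$.

By (A.5) and (A.4),
$$
h_k'=kh_k+h_{k+1}-R_k,\qquad0\le R_k\le2\sum_{k\text{-chains}}\varpi\,f_{F_k}\log(1/f_{F_k}). \tag{A.6}
$$
Let $L=20K\log N$. The inequality $z\le e^{z/2}$ gives $\log(1/f)\le L/2+e^{-L/4}f^{-1/2}$. So, for $k\le K$,
$$
R_k\le Lh_k+2N^{k+1}e^{-L/4}\le Lh_k+e^{-K}.
$$
The positive bounded functions $g_k=h_k+e^{-K}$ therefore satisfy
$$
|g_k'-g_{k+1}|\le Lg_k\quad(0\le k\le K),\qquad g_0\le2. \tag{A.7}
$$

**Step 3: An absolute bound.** For $k<K$, (A.7) gives $g_{k+1}(u+t)\ge e^{-Lt}g_{k+1}(u)$ for $t\ge0$. Integrating $g_{k+1}\le g_k'+Lg_k$ over $[u,u+1/L]$ yields
$$
(1-e^{-1})\,g_{k+1}(u)/L\le2\sup g_k .
$$
Thus $\sup g_{k+1}\le4L\sup g_k$, and $g_K\le2(4L)^K$.

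**Step 4: A relative bound.** Suppose that $g_{k+2}\le\lambda g_{k+1}+M$ on $\mathbb R$, where $k+2\le K$ and $\lambda,M\ge0$. Put $\lambda'=\lambda+13L$ and $v=g_{k+1}-\lambda'g_k$. By (A.7) and $g_{k+1}\ge v$,
$$
\frac{dv}{du}\le(\lambda+L)g_{k+1}+M-\lambda'(g_{k+1}-Lg_k)=M-11Lg_{k+1}-Lv\le M-12Lv .
$$
Since $v$ is bounded on $\mathbb R$, Gronwall's inequality gives $v\le M/(12L)$. That is,
$$
g_{k+1}\le(\lambda+13L)\,g_k+M/(12L).
$$
Start from the bound on $g_K$ in Step 3, with $\lambda=0$ and $M=2(4L)^K$. After $K-1$ steps,
$$
g_1\le13LK\,g_0+24L\cdot3^{-K}.
$$
Finally, (A.6) gives
$$
h_0'(0)\le g_1(0)\le37LK\,\{\mathbb P(G\in U)+e^{-K}\}.
$$
Since $L=20K\log N$, the lemma follows. ∎
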